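\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[The growth of finite-order elements]{Sharp asymptotics for finite-order elements in virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a finitely generated, virtually $k$-step nilpotent group with any word metric. We prove that the ball of radius $r$ contains $cr^e+O(r^{e-1/k})$ elements of finite order, where $c>0$ and $e$ is an explicit integer, and that the exponent $1/k$ is best possible for every $k$. Further, we exhibit a virtually $3$-step nilpotent group, of growth degree $d$, in which the finite-order elements have density $1/2$ and neither their number nor the volume of the ball has the form $cr^d+O(r^{d-1})$.
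\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be an infinite group with a finite symmetric generating set $S$. How many of the elements of length at most $r$ have finite order? Write $\ell_S$ for word length. For an integer $r\geq1$, let $B_S(r)$ be the ball of radius $r$ about the identity, and let $E_S(r)$ be the set of its finite-order elements. The following is the case of the General Problem of Dani \cite{D} to which that paper is devoted.

\begin{prob}
For a virtually nilpotent group $\G$, determine the asymptotic behaviour of $|E_S(r)|$.
\end{prob}

Dani computed the density $\lim |E_S(r)|/|B_S(r)|$ and gave an upper bound for the number of finite-order elements in each coset of a nilpotent subgroup. When the density is zero, this leaves open even the order of magnitude of $|E_S(r)|$. In Theorem \ref{main} we give an asymptotic formula for every virtually nilpotent group and every generating set. Theorem \ref{sharp} shows that its error term is optimal in every nilpotency class.

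The virtually abelian case was already well understood. There, solution sets of equations such as $x^n=1$ have rational growth series (Evetts and Levine \cite{EL}), and each conjugacy class grows like a polynomial of computable degree (Dermenjian and Evetts \cite{DE}). In higher class, the closest results concern the whole ball. Pansu \cite{P} showed that $|B_S(r)|/r^d$ converges, where $d$ is the growth degree. For $k$-step nilpotent groups, an error term $O(r^{d-\epsilon})$ was obtained by Stoll \cite{St} with $\epsilon=1$ when $k\leq2$, by Breuillard and Le Donne \cite{BL} with $\epsilon=2/(3k)$, and by Gianella \cite{Gi} with $\epsilon=1/k$. Bodart \cite{Bo} extended these results to virtually nilpotent groups, with an exponent that is smaller than $1/k$ once $k\geq5$.

\subsection{Virtually nilpotent groups}
Let $\La$ be a torsion-free nilpotent normal subgroup of finite index in $\G$, with projection $\pi:\G\to F=\G/\La$. Let $G$ be the Malcev completion of $\La$, and let $\fg=\fg^1\supset\cdots\supset\fg^{k+1}=0$ be the lower central series of its Lie algebra, with $\fg^k\neq0$. We call $k$ the \emph{step} of $\G$. Conjugation induces an action of $F$ on each $\fg^i/\fg^{i+1}$. For $A\in F$, put
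\[
d=\sum_{i=1}^k i\cdot\dim(\fg^i/\fg^{i+1})
\quad\text{and}\quad
e(A)=\sum_{i=1}^k i\cdot\rk\big((1-A)|_{\fg^i/\fg^{i+1}}\big).
\]
Let $m$ be the number of $A\in F$ with $e(A)=d$, that is, without the eigenvalue $1$. In this notation, \cite[Theorem 1.1]{D} states that $|\pi^{-1}(A)\cap E_S(r)|=O(r^{e(A)})$ and that the density is $m/|F|$. (The number $e(A)$ is called $d-p$ there.) By a \emph{$\La$-class} we mean an orbit of $\La$ acting on $\G$ by conjugation.

\begin{thm}\label{main}
Let $\G$ be an infinite virtually nilpotent group of step $k$, and let $S$ be any finite symmetric generating set.
\begin{enumerate}
\item[(a)] For every $\La$-class $\cC\subset\pi^{-1}(A)$ of finite-order elements, there is $c_\cC>0$ with
\[
|\cC\cap B_S(r)|=c_\cC\, r^{e(A)}+O(r^{e(A)-1/k}).
\]
The same holds, with another positive constant, for $|\pi^{-1}(A)\cap E_S(r)|$ whenever $\pi^{-1}(A)$ contains an element of finite order.
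\item[(b)] Let $e$ be the largest value of $e(A)$ among these cosets. There is $c>0$ with
\[
|E_S(r)|=c\,r^e+O(r^{e-1/k}).
\]
\item[(c)] There is $c_0>0$ with $|\pi^{-1}(A)\cap B_S(r)|=c_0r^d+O(r^{d-1/k})$ for all $A\in F$, and
\[
\frac{|E_S(r)|}{|B_S(r)|}=\frac m{|F|}+O(r^{-1/k}).
\]
\end{enumerate}
\end{thm}

The constants are given by the volume formula \eqref{count}. Part (c) also improves Bodart's error term for $|B_S(r)|$ when $k\geq5$.

A folklore conjecture, recorded in \cite{BL}, asserts that balls in nilpotent groups have volume $cr^d+O(r^{d-1})$. This suggests that the true error in (b) should be $O(r^{e-1})$. That is false already for $k=2$, where the conjecture is a theorem.

\begin{thm}\label{sharp}
For every $k\geq1$ there are a group $\G$ of step $k$, a generating set $S$ and a constant $c'>0$ such that, with $c$ and $e$ as in Theorem \ref{main}(b),
\[
\big|\,|E_S(r)|-c\,r^e\big|\geq c'r^{e-1/k}\quad\text{for all large }r.
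\]
\end{thm}

For $k\geq2$ these groups have density zero. The error $O(r^{e-1})$ is not restored by assuming that the density is positive.

\begin{thm}\label{positive}
There are a group $\G$ of step $3$ with $d=10$, $|F|=4$ and $m=2$, a generating set $S$ and a constant $c'>0$ such that, with $c_0$ as in Theorem \ref{main}(c), for all large $r$,
\[
|E_S(r)|\leq2c_0r^{10}-c'r^{10-2/3}
\quad\text{and}\quad
|B_S(r)|\leq4c_0r^{10}-c'r^{10-2/3}.
\]
\end{thm}

In particular, the volume conjecture does not extend to virtually nilpotent groups. We do not settle it for nilpotent groups, and we do not determine the best exponents in Theorem \ref{main}(c) for $k\geq3$.

Section \ref{background} sets up notation. Section \ref{relation} compares word length with Pansu's limit metric. In Section \ref{coords} we show that a $\La$-class of finite-order elements lies on a polynomial graph over a subspace of $\fg$, and that its elements index a tiling of this subspace. Theorem \ref{main} follows by counting tiles in Section \ref{volume}. Section \ref{infinite} describes what replaces part (a) for elements of infinite order, and Section \ref{examples} contains the examples for Theorems \ref{sharp} and \ref{positive}.

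\section{Definitions and basic facts}\label{background}

Implied constants may depend on $\G$, $S$ and the choices made in this section. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$.

\subsection{The Malcev completion}
We identify $G$ with $\fg$ by the exponential map. Then automorphisms of $G$ are linear, $x^{-1}=-x$, and the terms $G^i$ of the lower central series are the subspaces $\fg^i$.

The conjugation action of $\G$ on $\La$ extends to $G$, so $\G$ embeds in an extension of $F$ by $G$. This extension splits, by the vanishing of $H^2(F,\fg^i/\fg^{i+1})$ for $i=1,\dots,k$ in turn. Thus we may assume that
\[
\G\subset G\rtimes F,\qquad \La=\G\cap G,\qquad \pi(g,A)=A.
\]
The action of $F$ need not be faithful. We regard $G$ and $F$ as subgroups of $G\rtimes F$.

Choose $F$-invariant subspaces $V_i$ with $\fg^i=V_i\oplus\fg^{i+1}$, and write $x^{(i)}$ for the $V_i$-component of $x$. Two elements are equal in $G/G^i$ exactly when their components of index less than $i$ agree. For $u\in G^i$ and $x\in G$ we have
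\begin{equation}\label{leading}
(ux)^{(i)}=u^{(i)}+x^{(i)}\quad\text{and}\quad(xux^{-1})^{(i)}=u^{(i)}.
\end{equation}
Fix a Euclidean norm $|\cdot|$ on $\fg$ and put $\|x\|=\max_i|x^{(i)}|^{1/i}$. By a theorem of Guivarc'h \cite{Gu} (see also \cite{Br}),
\begin{equation}\label{guiv}
1+\ell_S(g,A)\asymp1+\|g\|\quad\text{for }(g,A)\in\G.
\end{equation}

We use two standard facts about lattices \cite[Chapter 5]{CG}. The set $\La_i=\{\lambda^{(i)}\mid\lambda\in\La\cap G^i\}$ is a lattice in $V_i$. Also, finitely many points of a rational form of $\fg$ generate a lattice in $G$ if their images span $\fg/\fg^2$. Finally, $\G$ has only finitely many conjugacy classes of finite subgroups \cite[Chapter 8]{Se}, and hence finitely many $\La$-classes of finite-order elements.

\subsection{Dilations}
For $t>0$ let $\delta_t$ act on $V_i$ as multiplication by $t^i$, and define a group law
\[
x*_ty=\delta_t\big(\delta_t^{-1}(x)\,\delta_t^{-1}(y)\big).
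\]
Since $[V_i,V_j]\subset\fg^{i+j}$, the Baker--Campbell--Hausdorff formula shows that $(x*_ty)^{(i)}$ is $x^{(i)}+y^{(i)}$ plus a polynomial in $t$ and the components of index less than $i$. Setting $t=0$ gives the law $*_0$ of the associated Carnot group. The maps $\delta_s$ are automorphisms of $*_0$, and $F$ acts by automorphisms of every $*_t$.

\subsection{The limit metric}
The following construction is a variant of one of Bodart \cite{Bo}. A \emph{loop} is an expression $x=uau^{-1}$, where $u$ and $a$ are words in $S$ of length at most $|F|$, and $a$ is non-empty and represents an element of $\La$. Its \emph{weight} $\sigma(x)$ is the length of $a$. Let $\cX$ be the finite set of loops. Each loop represents an element of $\La$, and
\begin{equation}\label{power}
\ell_S(x^l)\leq l\,\sigma(x)+2|F|\quad\text{for }l\geq0.
\end{equation}

Every $\lambda\in\La$ is a product of loops of total weight $\ell_S(\lambda)$. Indeed, if a word for $\lambda$ is longer than $|F|$, then two of its prefixes of length at most $|F|$ have the same image in $F$. So the word has the form $uav=(uau^{-1})uv$ with $uau^{-1}$ a loop, and we continue with $uv$.

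It follows that the convex hull $P$ of $\{x^{(1)}/\sigma(x)\mid x\in\cX\}$ is the unit ball of a norm $|\cdot|_P$ on $V_1$. Define
\[
N(g)=\inf\Big\{\sum_j|v_j|_P\;\Big|\;g=v_1*_0\cdots*_0v_M,\ v_j\in V_1\Big\}.
\]
This is a Carnot--Carath\'eodory distance from the identity. It is continuous, symmetric and subadditive for $*_0$, it satisfies $N(\delta_sg)=sN(g)$, and $N(g)\asymp\|g\|$ (see \cite{P,Br}).

\begin{lem}\label{holder}
Let $n\geq1$ and $t=1/n$. If $\|x\|=O(n)$ and $\delta_ty=\delta_tx+O(t)$, then $|N(x)-N(y)|$ and $\|x^{-1}y\|$ are $O(n^{1-1/k})$. In particular, multiplying $x$ on either side by a bounded element of $G$ changes $N(x)$ by $O((1+\|x\|)^{1-1/k})$.
\end{lem}

\begin{proof}
The elements $(-\delta_tx)*_0\delta_ty$ and $(-\delta_tx)*_t\delta_ty$ have Euclidean norm $O(t)$, so $\|\cdot\|$ is $O(t^{1/k})$ on both. Now apply $\delta_n$. For the last statement, note that $\delta_tg=O(t)$ when $g$ is bounded.
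\end{proof}

\section{The relation between $\ell_S$ and $N$}\label{relation}

\begin{prop}\label{length}
For all $(g,A)\in\G$ we have $\ell_S(g,A)=N(g)+O\big((1+\|g\|)^{1-1/k}\big)$.
\end{prop}

For nilpotent groups the exponent $1/k$ is due to Gianella \cite{Gi}. We follow the subdivision scheme of \cite{BL}, keeping track of the cost in \eqref{power} of passing from one loop to another. The proof rests on two lemmas. The first is a form of the Gronwall estimate used in \cite{P,BL}.

\begin{lem}\label{stable}
For every $K$ there is $C$ with the following property. Let $y_j,y_j'\in\fg$, for $1\leq j\leq M$, satisfy $\sum|y_j|\leq K$, $\sum|y'_j|\leq K$, and $|\sum_{j\leq l}(y_j-y_j')|\leq\epsilon$ for all $l$. Then for $0\leq t\leq1$,
\[
|y_1*_t\cdots*_ty_M-y_1'*_0\cdots*_0y_M'|\leq C(\epsilon+t).
\]
\end{lem}

\begin{proof}
Let $y:[0,M]\to\fg$ be the path from $0$ with derivative $y_j$ on $(j-1,j)$, and define $y'$ likewise, so that $|y-y'|\leq\epsilon$. Let $J_t(\xi)v$ be the derivative of $\xi*_t(sv)$ at $s=0$. The two products are the endpoints of the solutions of
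\[
d\xi=J_t(\xi)\,dy,\qquad d\xi'=J_0(\xi')\,dy',\qquad\xi(0)=\xi'(0)=0.
\]
The matrix $J_t(\xi)$ is polynomial in $(t,\xi)$, and $(J_t(\xi)v)^{(i)}$ involves only the components of $\xi$ of index less than $i$. By induction on $i$, the total variations of $\xi$ and $\xi'$ are bounded in terms of $K$. Now
\[
\xi(s)-\xi'(s)=\int_0^s\big(J_t(\xi)-J_0(\xi')\big)\,dy+\int_0^sJ_0(\xi')\,d(y-y').
\]
The second integral is $O(\epsilon)$, by integration by parts. The first is at most a constant times $\int_0^s(t+|\xi-\xi'|)\,|dy|$. Gronwall's inequality gives the result.
\end{proof}

A \emph{real word} is an expression $\mu_1x_1^{(1)}*_0\cdots*_0\mu_Mx_M^{(1)}$ with $x_j\in\cX$ and $\mu_j>0$. Its weight is $\sum\mu_j\sigma(x_j)$, which is an upper bound for $N$ of its value. The second lemma is due to Stoll \cite{St}.

\begin{lem}\label{stoll}
For any real word there is another, with at most $|\cX|(\dim V_1+1)$ factors, which has the same weight and the same components in $V_1$ and $V_2$.
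\end{lem}

\begin{proof}
Put $v_j=\mu_jx_j^{(1)}$. The two components are $\sum v_j$ and $\frac12\sum_{i<j}[v_i,v_j]^{(2)}$. Suppose that a loop $x$ occurs at a set $I$ of more than $\dim V_1+1$ positions. For $j\in I$ let $s_j=\sum_{i<j,\,i\notin I}v_i$. There are reals $\epsilon_j$, not all zero, with $\sum_I\epsilon_j=0$ and $\sum_I\epsilon_js_j=0$. Replacing $\mu_j$ by $\mu_j+\theta\epsilon_j$ for $j\in I$ preserves the weight and the first component, and changes the second by $\theta\sum_I\epsilon_j[s_j,x^{(1)}]^{(2)}=0$. Increase $\theta$ until a factor vanishes, and repeat.
\end{proof}

\begin{proof}[Proof of Proposition \ref{length}]
Multiplying by one of finitely many coset representatives and using Lemma \ref{holder}, we reduce to elements $\lambda\in\La$. Put $n=1+\|\lambda\|$ and $t=1/n$.

Write $\lambda=x_1\cdots x_M$ as a product of loops of total weight $\ell_S(\lambda)$. Then $M=O(n)$ by \eqref{guiv}, and $\delta_tx_j=tx_j^{(1)}+O(t^2)$. Lemma \ref{stable} gives
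\[
\delta_t\lambda=\delta_tx_1*_t\cdots*_t\delta_tx_M=tx_1^{(1)}*_0\cdots*_0tx_M^{(1)}+O(t).
\]
The real word on the right has weight $t\,\ell_S(\lambda)$. So $N(\lambda)\leq\ell_S(\lambda)+O(n^{1-1/k})$, by Lemma \ref{holder}.

For the reverse inequality, note that each $v\in V_1$ is a non-negative combination $\sum\mu_xx^{(1)}$ with $\sum\mu_x\sigma(x)=|v|_P$. By the Lie product formula, $v$ is a limit of real words of weight $|v|_P$. Hence there is a real word of weight at most $tN(\lambda)+t=O(1)$ whose value is $\delta_t\lambda+O(t)$.

We may arrange that this word has $M=O(n^{1-1/k})$ factors. For $k\leq2$ this is immediate from Lemma \ref{stoll}. For $k\geq3$, put $h=n^{-1/2}$, cut the word into $O(1/h)$ blocks of weight at most $h$ (splitting factors if necessary), and apply Lemma \ref{stoll} to each block. The $V_i$-component of a block is $O(h^i)$ both before and after, so its value changes by $O(h^3)$. By Lemma \ref{stable}, applied to the values of the blocks, the whole product changes by $O(h^2)=O(t)$. The new word has $O(n^{1/2})$ factors, as required.

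Denote its factors by $\mu_jx_j^{(1)}$. We round the numbers $n\mu_j$ to integers $l_j\geq0$ so that the errors do not accumulate, by requiring that
\[
\sum_{j\leq i,\ x_j=x}l_j=\Big\lfloor\sum_{j\leq i,\ x_j=x}n\mu_j\Big\rfloor\quad\text{for all $i$ and all }x\in\cX.
\]
Let $\lambda'=x_1^{l_1}\cdots x_M^{l_M}$. By \eqref{power}, $\ell_S(\lambda')\leq N(\lambda)+1+2|F|M$. We have $\delta_t(x_j^{l_j})=tl_jx_j^{(1)}+O(t^2l_j)$ and $\sum l_j=O(n)$. So the partial sums of these vectors are within $O(t)$ of those of the vectors $\mu_jx_j^{(1)}$, and Lemma \ref{stable} gives $\delta_t\lambda'=\delta_t\lambda+O(t)$. By Lemma \ref{holder} and \eqref{guiv}, $\ell_S(\lambda^{-1}\lambda')=O(n^{1-1/k})$. Thus $\ell_S(\lambda)\leq N(\lambda)+O(n^{1-1/k})$.
\end{proof}

\section{Polynomial coordinates on a conjugacy class}\label{coords}

Fix $A\in F$, and let $H\subset G$ be its fixed subgroup. Put $W_i=(1-A)V_i$ and $W=\bigoplus W_i$. As $A$ has finite order, $\fg=W\oplus H$, and $1-A$ is invertible on $W$. Let $\pr:\fg\to W$ be the projection, which preserves the grading. Note that $\delta_s$ multiplies Lebesgue measure on $W$ by $s^{e(A)}$. Put
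\[
\psi(x)=xA(x)^{-1},\quad\text{so that}\quad xAx^{-1}=(\psi(x),A)\ \text{ in }G\rtimes F.
\]
The first part of the next lemma is also used in \cite{D}.

\begin{lem}\label{graph}
\begin{enumerate}
\item[(a)] An element $(g,A)$ has finite order if and only if $g\in\psi(G)$.
\item[(b)] There are maps $\Phi_t:W\to\fg$, for $t\geq0$, with $\Phi_t(w)$ polynomial in $(t,w)$, such that
\[
\Phi_1(W)=\psi(G),\qquad\pr\circ\,\Phi_t=\mathrm{id},\qquad\delta_s\circ\Phi_t=\Phi_{st}\circ\delta_s.
\]
The component $\Phi_t(w)^{(i)}$ depends only on $t$ and $w^{(1)},\dots,w^{(i)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Conjugates of $A$ have finite order. Conversely, suppose that $(g,A)^n$ is trivial and $g\in G^i$. Then $\sum_{j=0}^{n-1}A^jg^{(i)}=0$, so $g^{(i)}=(1-A)u$ for some $u\in V_i$. Conjugation by $u^{-1}$ replaces $g$ by $u^{-1}gA(u)\in G^{i+1}$. By induction, $(g,A)$ is conjugate to $A$ by an element of $G$.

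(b) Put $\psi_t(x)=x*_t(-Ax)$. For $x\in W$, the $W_i$-component of $\pr\psi_t(x)$ is $(1-A)x^{(i)}$ plus a polynomial in $t$ and the earlier components of $x$. Solving for one component at a time, we see that $\pr\circ\,\psi_t:W\to W$ has an inverse of the same triangular polynomial form. Let $\Phi_t$ be this inverse followed by $\psi_t$. The scaling relation follows from $\delta_s\psi_t=\psi_{st}\delta_s$.

In the same way, every element of $G$ can be written as $xh$ with $x\in W$ and $h\in H$. Since $\psi(xh)=\psi(x)$, we get $\psi(G)=\psi(W)=\Phi_1(W)$.
\end{proof}

Thus a finite-order element $(g,A)$ is determined by $\pr g$. The projection of a $\La$-class need not be a translate of a lattice, but it has the following property.

\begin{defn}
Let $L_i$ be a lattice in $W_i$ for each $i$. A non-empty set $\cL\subset W$ is \emph{layered}, with lattices $L_i$, if for every $w\in\cL$ and every $i$,
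\[
\{v^{(i)}\mid v\in\cL,\ v^{(j)}=w^{(j)}\text{ for }j<i\}=w^{(i)}+L_i.
\]
\end{defn}

Let $D=\prod D_i$, where $D_i$ is a half-open fundamental parallelepiped for $L_i$. If $\cL$ is layered, then the sets $w+D$, for $w\in\cL$, partition $W$. Indeed, given $u\in W$, the condition $u\in w+D$ determines $w^{(1)},w^{(2)},\dots$ in turn.

\begin{lem}\label{layered}
If $\cC\subset\pi^{-1}(A)$ is a $\La$-class of finite-order elements, then the set $\cL=\{\pr g\mid(g,A)\in\cC\}$ is layered.
\end{lem}

\begin{proof}
Choose $y\in G$ with $yAy^{-1}\in\cC$, and put $\La'=y^{-1}\La y$. Then $\La'$ is $A$-invariant and $\cL=\pr\psi(y\La')$. By \eqref{leading}, $\La'$ determines the same lattices $\La_i\subset V_i$ as $\La$. For $x,\nu\in G$ we have
\[
\psi(x\nu)=\big(x\psi(\nu)x^{-1}\big)\,\psi(x).
\]
So $\psi(x\nu)$ and $\psi(x)$ agree in all components of index less than $i$ exactly when $\psi(\nu)\in G^i$. By Lemma \ref{graph}(b), the same is true of their projections to $W$. In this case
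\begin{equation}\label{cocycle}
\psi(x\nu)^{(i)}=\psi(x)^{(i)}+\psi(\nu)^{(i)}.
\end{equation}
It therefore suffices to show that
\[
L_i=\{\psi(\nu)^{(i)}\mid\nu\in\La',\ \psi(\nu)\in G^i\}
\]
is a lattice in $W_i$.

The elements $\nu$ in question are those fixed by $A$ modulo $G^i$. They form a group, so $L_i$ is a group by \eqref{cocycle}. As $\psi(\nu)\in\La'$, we have $L_i\subset\La_i$, so $L_i$ is discrete. Let $h=\nu-\pr\nu\in H$. Then $u=\nu h^{-1}$ lies in $G^i$, and $\psi(\nu)^{(i)}=\psi(u)^{(i)}=(1-A)u^{(i)}$. Hence $L_i\subset W_i$. Finally, taking $\nu\in\La'\cap G^i$ shows that $L_i$ contains $(1-A)\La_i$, which spans $W_i$.
\end{proof}

\section{Volume estimates}\label{volume}

We count two kinds of subsets $\cC\subset\pi^{-1}(A)$ at once. The first is a $\La$-class of finite-order elements, with $W$, $\Phi_t$, $\cL$ and $D$ as in Section \ref{coords}. The second is the whole coset $\{(x,A)\mid x\in\La g\}$. For this we take $W=\fg$, $\Phi_t=\mathrm{id}$ and $\cL=\La g$, which is layered with lattices $\La_i$ by \eqref{leading}.

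In both cases $w\mapsto\gamma_w=(\Phi_1(w),A)$ is a bijection from $\cL$ to $\cC$. Put $N_W=N\circ\Phi_0$. This function on $W$ is continuous and positive away from $0$, and $N_W(\delta_su)=sN_W(u)$. In particular $N_W(u)\asymp\|u\|$.

\begin{lem}\label{tile}
If $w\in\cL$ and $u\in w+D$, then $\ell_S(\gamma_w)=N_W(u)+O\big((1+N_W(u))^{1-1/k}\big)$.
\end{lem}

\begin{proof}
Let $n=1+\|u\|$ and $t=1/n$. Then $\delta_tu$ is bounded and $\delta_tw=\delta_tu+O(t)$. By Lemma \ref{graph}(b),
\[
\delta_t\Phi_1(w)=\Phi_t(\delta_tw)=\Phi_0(\delta_tu)+O(t)=\delta_t\Phi_0(u)+O(t).
\]
Now apply Lemma \ref{holder} and Proposition \ref{length}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $W=0$, then $\cC$ is a single element and there is nothing to count. Otherwise, by Lemma \ref{tile} there is $C$ such that the union of the tiles $w+D$ with $\ell_S(\gamma_w)\leq r$ contains $\{N_W\leq r-Cr^{1-1/k}\}$ and is contained in $\{N_W\leq r+Cr^{1-1/k}\}$. Comparing volumes gives
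\begin{equation}\label{count}
|\cC\cap B_S(r)|=\frac{\vol\{u\in W\mid N(\Phi_0(u))\leq1\}}{\vol D}\;r^{a}+O(r^{a-1/k}),
\end{equation}
where $a=e(A)$ for a class and $a=d$ for a coset. The coefficient is positive and finite, and for a coset it does not depend on $A$.

There are finitely many $\La$-classes of finite-order elements, and the exponents $e(A)$ are integers. So (a) and (b) follow by summing \eqref{count}. We have also proved the first statement of (c). If $e(A)=d$, then $(1-A)\fg=\fg$, so by Lemma \ref{graph} every element of $\pi^{-1}(A)$ has finite order. The other cosets contribute $O(r^{d-1})$. Hence $|E_S(r)|=mc_0r^d+O(r^{d-1/k})$, and (c) follows.
\end{proof}

\section{Elements of infinite order}\label{infinite}

Theorem \ref{main}(a) is false without the hypothesis of finite order.

\begin{eg}
Let $\G=\Z^3\rtimes\Z$, where the generator acts by a single unipotent Jordan block. The conjugates of the first basis vector are the vectors $(1,n,\binom n2)$. By \eqref{guiv} their lengths are $\asymp1+|n|^{2/3}$, so this class grows like $r^{3/2}$.
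\end{eg}

An asymptotic formula nevertheless exists for every class. We use the following consequence of the theorem of Comte, Lion and Rolin \cite{CLR}. If the sets of a semialgebraic family with real parameter $r$ have finite positive Lebesgue measure for large $r$, then this measure is asymptotic to $cr^a(\log r)^b$ for some $c>0$, $a\in\Q$ and integer $b\geq0$.

\begin{prop}
For every conjugacy class $\cC$ of $\G$ there are $a\in\Q$ and an integer $b\geq0$ such that $|\cC\cap B_S(r)|/(r^a(\log r)^b)$ has a finite positive limit.
\end{prop}

\begin{proof}
It suffices to treat the $\La$-class $\cC$ of an element $\gamma=(g,A)$. Put $\chi(x)=xgA(x)^{-1}$, so that $x\gamma x^{-1}=(\chi(x),A)$. The centraliser $Z$ of $\gamma$ in $G$ is the fixed space of an automorphism preserving $\La$. So it is a rational subgroup, and $\La\cap Z$ is cocompact in it. For a compact set $K\subset\fg$, let $V_K(r)$ be the Haar measure of $\{x\in G/(\La\cap Z)\mid\chi(x)\in\delta_rK\}$.

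Let $\Omega$ be a bounded fundamental domain for $G/\La$, normalised to have measure $1$. The sets $\Omega\lambda$ partition $G/(\La\cap Z)$, with one set for each element $\lambda\gamma\lambda^{-1}$ of $\cC$. Let $K_0=\{N\leq1\}$ and $0<\epsilon<1$. Since $\chi(x\lambda)=x\chi(\lambda)A(x)^{-1}$, Lemma \ref{holder} and Proposition \ref{length} give
\[
V_{K_0}((1-\epsilon)r)\leq|\cC\cap B_S(r)|\leq V_{K_0}((1+\epsilon)r)\quad\text{for large }r.
\]
Choose a finite union of cubes $K$ with $K_0\subset K\subset\delta_{1+\epsilon}K_0$. Then $|\cC\cap B_S(r)|$ lies between $V_K(\frac{1-\epsilon}{1+\epsilon}r)$ and $V_K((1+\epsilon)r)$.

There is a polynomial parametrisation of $G/Z$ in which the invariant measure is Lebesgue measure \cite[Section 1.2]{CG}. So $V_K(r)$ is asymptotic to $c_Kr^a(\log r)^b$. The last bounds show that $a$ and $b$ do not depend on $K$ or $\epsilon$. They also show that the upper and lower limits of the quotient in the statement are finite and positive, with ratio $1+O(\epsilon)$. Let $\epsilon\to0$.
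\end{proof}

\section{Examples}\label{examples}

\subsection{Sharpness of the error term}
For $k=1$, take the infinite dihedral group generated by two reflections. Then $|E_S(r)|=1+2\lceil r/2\rceil$, which exceeds $r$ by at least $1$. This proves Theorem \ref{sharp} in that case, so let $k\geq2$.

We glue a group of step $k-1$ to a group of step $k$ along a central subgroup. A shortest path in the first group will miss a finite-order element by a central error of size $r^{k-1}$, and correcting this in the second group costs $r^{1-1/k}$. The idea of paying for a central error in a separate factor comes from Breuillard's example in $\Z\times H_3(\Z)$ \cite{Br,BL}.

Let $q=2k-1$, let $\zeta=e^{2\pi i/q}$, and let $R=\Q(\zeta)\otimes_\Q\R$. Let $G_1$ be the group whose Lie algebra is the free $R$-module on $X,Y_1,\dots,Y_{k-1}$, with the $R$-bilinear bracket given by $[X,Y_i]=Y_{i+1}$ for $i<k-1$, all other brackets of basis vectors being zero. It is a Carnot group of step $k-1$, in which $X$ has degree $1$ and $Y_i$ has degree $i$. Define $G_2$, of step $k$, in the same way on $X',Y_1',\dots,Y_k'$. Let $G$ be the central product of $G_1$ and $G_2$ in which $RY_{k-1}$ is identified with $RY'_k$, and call this subgroup $Z$. Then $G$ has step $k$, and $G^k=Z=G_1\cap G_2$.

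Let $A$ be the $R$-linear automorphism of order $q$ which is trivial on $G_2$ and satisfies
\[
AX=\zeta X,\qquad AY_i=\zeta^{\,i-(k-1)}Y_i.
\]
Put $v=2(X+Y_1)$ and, with $0\leq j<q$,
\[
T_1=\{\pm\zeta^jX,\ \pm\zeta^jY_1,\ \pm A^jv\},\qquad T_2=\{\pm\zeta^jX',\ \pm\zeta^jY_1'\}.
\]
The set $T_1\cup T_2$ generates an $A$-invariant lattice $\La$ in $G$. Our example is
\[
\G=\La\rtimes\langle A\rangle,\qquad S=T_1\cup T_2\cup\{A^{\pm1}\}.
\]

\begin{lem}\label{defect}
The element $z_0=v\cdot A(v)\cdots A^{q-1}(v)$ is a non-zero element of $Z$.
\end{lem}

\begin{proof}
After a dilation of $G_1$ we may replace $v$ by $X+Y_1$. Identify $\bigoplus RY_i$ with $R[\tau]/(\tau^{k-1})$ by $Y_i=\tau^{i-1}$, so that $\operatorname{ad}X$ is multiplication by $\tau$. For $a,b\in R$, the element $aX+bY_1$ is the product of $b(e^{a\tau}-1)/(a\tau)$, read as a power series, and $aX$. Put $\omega=1/(\zeta-1)$ and $s_j=1+\dots+\zeta^{j-1}=\omega(\zeta^j-1)$. Since $s_q=0$, moving the multiples of $X$ to the right shows that the product is
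\[
\sum_{j=0}^{q-1}\zeta^{j(1-k)}\,\frac{e^{s_{j+1}\tau}-e^{s_j\tau}}{\tau}
=e^{-\omega\tau}\sum_{i=1}^{k-1}\frac{(\zeta^i-1)\omega^i}{i!}\,\tau^{i-1}\sum_{j=0}^{q-1}\zeta^{j(i+1-k)}.
\]
Only the term $i=k-1$ survives. It equals $q(\zeta^{k-1}-1)\omega^{k-1}Y_{k-1}/(k-1)!\neq0$.
\end{proof}

A bar will denote images modulo $G_2$. The group $\bar G=G_1/Z$ has step $k'=\max\{1,k-2\}<k$, and $A$ does not have the eigenvalue $1$ on it.

Every word of length $n$ in $S$ can be rearranged as
\begin{equation}\label{split}
g_1g_2A^j,\quad\text{where $g_i$ is a product of $n_i$ elements of $T_i$ and }n_1+n_2\leq n.
\end{equation}
If this element has finite order, then its $q$th power is trivial, so
\begin{equation}\label{qpower}
(g_1A^j)^q=g_2^{-q}\in G_1\cap G_2=Z.
\end{equation}
Thus $g_2\in Z$, and all finite-order elements of $\G$ lie in $G_1\rtimes\langle A\rangle$.

\begin{lem}\label{lift}
The map $\gamma\mapsto\bar\gamma$ is injective on the finite-order elements of $\G$. For such an element, if $n=\ell_{\bar S}(\bar\gamma)$, then $n\leq\ell_S(\gamma)\leq n+O(n^{1-1/k})$.
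\end{lem}

\begin{proof}
Two finite-order elements with the same image differ by an element of the central, torsion-free group $Z$, so they are equal. The lower bound is clear. For the upper bound, lift a shortest word for $\bar\gamma$ to a word $\gamma_1$ in $T_1\cup\{A^{\pm1}\}$. Then $\gamma=\gamma_1u$ with $u\in Z\cap\La$, and $u^{-q}=\gamma_1^q$ is a product of at most $qn$ elements of $T_1$. By \eqref{guiv} in $G_1$, we have $|u|=O(n^{k-1})$. By \eqref{guiv} in $G$, it follows that $\ell_S(u)=O(n^{(k-1)/k})$.
\end{proof}

Let $\phi:G\to\R$ be half the real part of the $X$-coordinate, taken under the natural map $R\to\mathbb C$. This is a homomorphism which factors through $\bar G$. We have $\phi(v)=1$ and, because $q$ is odd, $\phi<1$ on the rest of $T_1$.

\begin{lem}\label{penalty}
There are $\eta,\kappa>0$ such that the following holds for large $r$. If $\gamma=(g,A)\in E_S(r)$ and $\phi(g)\geq(1-\eta)r$, then $\ell_{\bar S}(\bar\gamma)\leq r-3\kappa r^{1-1/k}$.
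\end{lem}

\begin{proof}
Write $\gamma=g_1g_2A$ as in \eqref{split}, with $n_1+n_2\leq r$. As $\phi(g_1)\geq(1-\eta)r$, we have $n_1\geq(1-\eta)r$, and all but $O(\eta r)$ of the factors of $g_1$ are equal to $v$. Let $\delta'$ denote the dilations of $G_1$. They are automorphisms commuting with $A$, and $T_1$ lies in degree $1$. Lemma \ref{stable}, applied in $G_1$ with $t=0$, gives $\delta'_{1/r}g_1=v+O(\eta)$. By \eqref{qpower},
\[
-q\,r^{1-k}g_2=\delta'_{1/r}\big(g_1A(g_1)\cdots A^{q-1}(g_1)\big)=z_0+O(\eta).
\]
Fix $\eta$ so small that the right side has norm at least $|z_0|/2$. Then $|g_2|\asymp r^{k-1}$, so by \eqref{guiv} in $G$ the number $n_2$ is at least a positive multiple of $r^{1-1/k}$. Finally, $\ell_{\bar S}(\bar\gamma)\leq n_1+1\leq r-n_2+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\bar E$ be the image of the set of finite-order elements of $\G$. It is a finite union of $\bar\La$-classes. One of them is the class $\bar\cC$ of $A$, whose exponent is the growth degree $e$ of $\bar\G$. Theorem \ref{main}(a), applied to $\bar\G$, gives
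\[
|\bar E\cap B_{\bar S}(r)|=c\,r^e+O(r^{e-1/k'}).
\]
By Lemma \ref{lift}, $cr^e$ is also the main term of $|E_S(r)|$.

Let $\bar N$ be the limit metric of $(\bar\G,\bar S)$, and let $U=\{u\in\bar G\mid\phi(u)>(1-\eta/2)\bar N(u)\}$. This set is open and invariant under dilations. It contains $\bar v$, since $\bar N(\bar v)\leq1$. So the shell
\[
\{u\in U\mid r-2\kappa r^{1-1/k}\leq\bar N(u)\leq r-\kappa r^{1-1/k}\}
\]
has volume $\asymp r^{e-1/k}$. Apply Lemma \ref{tile} to $\bar\cC$, for which $W=\bar G$ and $\Phi_t=\mathrm{id}$. Since $k'<k$, for large $r$ every tile $w+D$ meeting the shell satisfies
\[
\phi(w)\geq(1-\eta)r\quad\text{and}\quad r-3\kappa r^{1-1/k}<\ell_{\bar S}(w,A)\leq r.
\]
By Lemma \ref{penalty}, these elements $(w,A)$ of $\bar E\cap B_{\bar S}(r)$ are not images of elements of $E_S(r)$. Their number is at least $2c'r^{e-1/k}$ for some $c'>0$. Hence $|E_S(r)|\leq cr^e-c'r^{e-1/k}$ for large $r$.
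\end{proof}

\subsection{Positive density}
The next example is modelled on Bodart's virtually Engel group \cite{Bo}, in which each change of direction costs a letter and a path with few changes has a large third-layer coordinate. Bodart used this trade-off to study geodesic growth. To affect the volume, it must operate on an open part of the limit sphere.

Let $G$ consist of the tuples $(x,y,z,w)\in\R\times\R^2\times\R^2\times\R$, with
\[
(x,y,z,w)(x',y',z',w')=(x+x',\ y+y',\ z+z'+x'y,\ w+w'+2\langle y,z'\rangle+x'|y|^2).
\]
This is a Carnot group in which $x,y,z,w$ have degrees $1,1,2,3$, so $d=10$. In this subsection we use these coordinates in place of exponential ones. A product of elements of $V_1$ corresponds to a polygonal path $(x(s),y(s))$, $0\leq s\leq1$, starting at the origin. Its value, which we call the \emph{endpoint} of the path, is
\[
\Big(x(1),\ y(1),\ \int y\,dx,\ \int|y|^2dx\Big).
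\]

Let $\rho$ be the rotation of $\R^2$ by $\pi/2$, and let $A(x,y,z,w)=(-x,\rho y,-\rho z,-w)$. This is an automorphism of order $4$, with $e(A)=e(A^3)=10$ and $e(A^2)=6$. Let $a\in V_1$ have $x=1$ and $y=(1,1)$. The elements $A^j(a^{\pm1})$ are the eight vertices of the cube $[-1,1]^3\subset V_1$, and they generate a lattice $\La$. Put
\[
\G=\La\rtimes\langle A\rangle,\qquad S=\{a^{\pm1},A^{\pm1}\}.
\]
Then $m=2$ and $P=[-1,1]^3$.

Call a polygonal path \emph{admissible} if $|\dot x|,|\dot y_1|,|\dot y_2|\leq1$. Its endpoint then satisfies $N\leq1$. A word of length at most $r$ representing $(g,A^j)$ gives an admissible path with endpoint $\delta_{1/r}g$, made of $r$ steps of duration $1/r$. A letter $a^{\pm1}$ gives a step with velocity $\pm A^i(a)$, where $A^i$ is the image in $F$ of the preceding prefix. The letters $A^{\pm1}$ and any unused steps are pauses.

We compare these with a five-parameter family of model paths. Let $0<b<b_0$, where $b_0\leq1/100$ is fixed in Lemma \ref{second}, and let $0<\alpha_j<1/20$ and $1/5<h_j<1/4$ for $j=1,2$. Let $\beta^*$ be the indicator function of $[1-b,1]$, and put
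\[
u_j^*(s)=(s-1+h_j)_+-(\alpha_j-s)_+,\qquad y^*=\alpha+u^*,\qquad\dot x^*=1-2\beta^*.
\]
This path is admissible, and $u^*$ vanishes on $I=[1/4,3/4]$. Its endpoint has coordinates
\[
x=1-2b,\qquad y_j=\alpha_j+h_j,\qquad z_j=\alpha_j(1-2b)+\tfrac12(h_j^2-\alpha_j^2)-2h_jb+b^2,
\]
and a last coordinate which we call $w^*$. The Jacobian of $(b,\alpha,h)\mapsto(x,y,z)$ is $\pm2\prod_j(1-\alpha_j-h_j)\neq0$. So these triples fill an open set $\mathcal O\subset\R^5$.

\begin{lem}\label{second}
If $b_0$ is small enough, the following holds. Suppose that the endpoint $(x,y,z,w)$ of an admissible path has the same $x$, $y$ and $z$ as that of a model path. Along the path, write $u=y-\alpha$ and $\dot x=1-2\beta$. Then
\[
w-w^*\geq\frac12\int_I|u|^2\,ds+\frac1{20}\int_I\beta\,ds.
\]
\end{lem}

\begin{proof}
We have $0\leq\beta\leq1$ and $\int\beta=\int\beta^*=b$. Each $u_j$ is $1$-Lipschitz and runs from $-\alpha_j$ to $h_j$, so $|u_j|\geq|u_j^*|$ everywhere. Put
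\[
f=|u|^2,\qquad f^*=|u^*|^2\leq f,\qquad\Delta=\int_0^1(f-f^*),\qquad\theta=f^*(1-b).
\]
Then $f^*\leq\theta$ on $[0,1-b]$ and $f^*\geq\theta$ on $[1-b,1]$. On $[0,9/10]$ we have $|u_j^*|\leq h_j-1/10$, which gives $\theta-f^*\geq1/20$ there.

Since $w=\int|u|^2dx+2\langle\alpha,z\rangle-|\alpha|^2x$, and likewise for $w^*$,
\begin{equation}\label{expand}
\begin{aligned}
w-w^*&=\Delta-2\int(f-f^*)\beta+2\int(f^*-\theta)(\beta^*-\beta)\\
&\geq\Delta-2\int(f-f^*)\beta+2\int(\theta-f^*)_+\,\beta.
\end{aligned}
\end{equation}
We claim that there is an absolute constant $C_0$ such that
\begin{equation}\label{pointwise}
f-f^*\leq C_0\Delta+\tfrac12(\theta-f^*)_+\quad\text{on }[0,1].
\end{equation}
The non-negative function $f-f^*$ is bounded and Lipschitz, with absolute constants. If it exceeds $1/40$ anywhere, then $\Delta$ is bounded below and \eqref{pointwise} holds for large $C_0$. Otherwise \eqref{pointwise} holds on $[0,9/10]$, so let $s\geq9/10$. On $[4/5,1]$ we have $\dot u_j^*=1$, so $\epsilon_j=u_j-u_j^*$ is non-negative and non-increasing there. On $[17/20,9/10]$ we have $u_j^*\geq1/20$, and therefore $f-f^*\geq\frac1{10}\sum_j\epsilon_j(s)$. Thus $\sum_j\epsilon_j(s)\leq200\Delta$. As $(f-f^*)(s)=O(\sum_j\epsilon_j(s))$, the claim follows.

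Take $b_0\leq1/(4C_0)$. Then \eqref{expand} and \eqref{pointwise} give $w-w^*\geq\Delta/2+\int(\theta-f^*)_+\beta$. Restricting both integrals to $I$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Suppose that the path in Lemma \ref{second} comes from a word of length at most $r$, where $r\geq16$. Let $M$ be the number of steps contained in $I$ with $\dot x\neq1$. Then $\int_I\beta\geq M/(2r)$. The other steps contained in $I$ form at most $M+1$ runs. A run contains no letter $A^{\pm1}$, and only one of the two available velocities has $\dot x=1$. So $u_1$ is linear with slope $\pm1$ on each run, and a run of duration $L$ contributes at least $L^3/12$ to $\int_I|u|^2$. If $M\leq r/8$, the runs have total duration at least $1/4$, so by convexity $\int_I|u|^2\geq1/(768(M+1)^2)$. Using the first bound when $M\geq r^{1/3}$ and the second otherwise, we find $\kappa>0$ such that, for large $r$,
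\begin{equation}\label{gap}
w\geq w^*+\kappa r^{-2/3}.
\end{equation}

On the other hand, fix a non-zero, piecewise linear, $1$-Lipschitz function $\chi$ supported in $I$ with $\int\chi=0$. For $0\leq\epsilon\leq1$, adding $\epsilon\chi$ to $y_1^*$ gives an admissible path with endpoint $(x,y,z,w^*+\epsilon^2\int\chi^2)$. Hence, for large $r$, every $g\in\La$ with
\begin{equation}\label{missing}
\delta_{1/r}g=(x,y,z,w),\qquad(x,y,z)\in\mathcal O,\qquad w^*\leq w<w^*+\kappa r^{-2/3}
\end{equation}
satisfies $N(g)\leq r$. By \eqref{gap}, none of the elements $(g,A^j)$ lies in $B_S(r)$.

The image of $\La$ in $G/G^3$ is a lattice, and it has $\asymp r^7$ points in $\delta_r\mathcal O$. Above each of them, the $w$-coordinates of $\La$ form a coset of a fixed lattice in $\R$. So $\asymp r^7\cdot r^{3-2/3}$ elements satisfy \eqref{missing}.

Finally, the group law of $G$ is $*_0$, so $N$ is subadditive on $G$. Tiling $G$ by the $\La$-translates of a bounded fundamental domain shows that the number of $g\in\La$ with $N(g)\leq r$ is $c_1r^{10}+O(r^9)$ for some $c_1$. By Proposition \ref{length}, $c_1=c_0$. Thus there is $c'>0$ such that
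\[
|\pi^{-1}(A^j)\cap B_S(r)|\leq c_0r^{10}-c'r^{10-2/3}
\]
for all $j$ and all large $r$. Summing over $j$ gives the bound for $|B_S(r)|$. The bound for $|E_S(r)|$ follows from the cases $j=1,3$, since by Theorem \ref{main}(a) the other two cosets contribute $O(r^6)$.
\end{proof}

\end{document}
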